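\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\max}}

\title[A short proof of the blow-up scenario]{A short proof of the blow-up scenario for the modified Serre--Green--Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guelmame showed that if a smooth solution of the modified Serre--Green--Naghdi system breaks down while the depth stays away from zero, then $u_x$ is unbounded below and $h_x$ is unbounded. We deduce this from a maximum principle, and we bound the non-local term by one integration by parts. The argument also shows that the two derivatives blow up along a common sequence of points. We include a short proof that blow-up occurs for small energy, with either sign of $h_x$.
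\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equations}
Long water waves of large amplitude are often modelled by the Serre--Green--Naghdi equations. Clamond, Dutykh and Mitsotakis \cite{CDM} found a conservative variant with better linear dispersion, the modified Serre--Green--Naghdi (mSGN) system
\begin{gather*}
h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+\tfrac12gh^2+\mathscr R\big)_x=0,\\
\mathscr R=\tfrac13\alpha h^3\big(u_x^2-u_{tx}-uu_{xx}\big)-\tfrac12\beta gh^2\big(hh_{xx}+\tfrac12h_x^2\big).
\end{gather*}
The unknowns are the velocity $u$ and the depth $h$, which tends to $\bar h>0$ as $|x|\to\infty$. The constants $g$ and $\beta$ are positive, and $\alpha=1+\frac32\beta$. Put
\[
\kappa=\frac{3\beta g}{2\alpha},\qquad
\mathcal L_h=h-\tfrac13\alpha\,\partial_xh^3\partial_x,\qquad
G=\tfrac23\alpha h^3u_x^2-\tfrac14\beta gh^2h_x^2+\frac{g}{2\alpha}(h^2-\bar h^2).
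\]
The system then reads
\begin{equation}\label{SGN}
h_t+(hu)_x=0,\qquad u_t+uu_x+\kappa h_x=F,\qquad \mathcal L_hF=-G_x,
\end{equation}
and its energy density is
\[
\mathscr E=\tfrac12hu^2+\tfrac16\alpha h^3u_x^2+\tfrac12g(h-\bar h)^2+\tfrac14\beta gh^2h_x^2 .
\]

Our purpose is to simplify the proofs of the two main results of Guelmame \cite{G1}: the blow-up criterion (Theorem \ref{thm:buc} below) and the existence of solutions that blow up (Theorem \ref{thm:bu}).

The proof of the criterion in \cite{G1} starts from a collection of Sobolev and pointwise estimates for $\mathcal L_h^{-1}$, most of them taken from \cite{LPP}. Next, the energy law is integrated over characteristic triangles. This gives upper bounds for the slopes of the Riemann invariants, and a separate argument gives lower bounds. We make two changes.
\begin{itemize}
\item We use none of these estimates for $\mathcal L_h^{-1}$. The last equation of \eqref{SGN} is a first-order system for $F$ and a pressure $\Pi$, and the identity $\int(\Pi F)_x\ud x=0$ bounds $\Pi$.
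\item The characteristic triangles and both one-sided arguments are replaced by one maximum principle. Suitably weighted slopes $p$ and $q$ relax towards each other at the rate $\frac34u_x$, and $p-q$ is a multiple of $h_x$. Hence their maximum modulus can grow quickly only where $-u_x$ and $|h_x|$ are both large.
\end{itemize}
An energy flux estimate is still used for Theorem \ref{thm:bu}, and we prove it in Section \ref{sec:bu}.

\subsection{Other similar equations}
For the regularised Saint-Venant system of Clamond and Dutykh \cite{CD}, local existence and gradient blow-up are due to Liu, Pego and Pu \cite{LPP}. Kim, Kwon and Shim \cite{KKS} recently constructed $C^{3/5}$ singularities for it by a bootstrap in self-similar variables. For the Serre--Green--Naghdi equations with surface tension, Guelmame \cite{G2} constructed global weak solutions. We borrow from \cite[Section 4.1]{G2} the weight $h$ on the slopes, which removes the mixed term from their Riccati equations.

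The resulting system has the form of a two-velocity kinetic model of Carleman type (see \cite{LT}). For such models a maximum principle is classical when the collision rate is non-negative. Related ideas for quasilinear wave equations are the invariant region of Zhang and Zheng \cite{ZZ}, which requires a sign condition on the data, and the comparison principle of Sugiyama \cite{S}. What we add is the observation that, for mSGN, the error caused by the negative part of the rate is controlled by exactly the quantities in the blow-up criterion. The use of the energy flux to produce singularities goes back to Glassey, Hunter and Zheng \cite{GHZ}.

\subsection{Outline}
Section \ref{sec:der} derives the equations for the pressure and the slopes, and Section \ref{sec:mr} states the theorems. The pressure is estimated in Section \ref{sec:pre}. The criterion is proved in Section \ref{sec:buc}, and the singular solutions are constructed in Section \ref{sec:bu}.

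\section{Derivation}\label{sec:der}

Fix a real number $s\geqslant2$. By a solution on a time interval $I$ we mean a solution of \eqref{SGN} with
\[
(h-\bar h,u)\in C(I;H^s(\R))\cap C^1(I;H^{s-1}(\R)),
\]
such that $\inf_{J\times\R}h>0$ for each compact $J\subset I$. The reflection
\begin{equation}\label{refl}
(h,u)(t,x)\longmapsto(h,-u)(t,-x)
\end{equation}
maps solutions to solutions and preserves the total energy.

\subsection{The pressure}
Let $\Pi=G-\frac13\alpha h^3F_x$. The equation $\mathcal L_hF=-G_x$ becomes
\begin{equation}\label{first}
\Pi_x=-hF,\qquad F_x=\frac{3}{\alpha h^3}\,(G-\Pi).
\end{equation}
A priori, $F$ and $G$ lie in $C(I;H^{s-1})$ and $\Pi$ lies in $C(I;L^2)$. The two equations then show in turn that $\Pi$ and $F$ lie in $C(I;H^s)$. We also write the second one as
\begin{equation}\label{Fx}
hF_x=2hu_x^2-\tfrac12\kappa h_x^2-r,\qquad
r=\frac{3}{\alpha h^2}\Big(\Pi-\frac{g}{2\alpha}(h^2-\bar h^2)\Big).
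\end{equation}

\subsection{The Riccati-type equations}
With $c=\sqrt{\kappa h}$ and $\bar c=\sqrt{\kappa\bar h}$, define
\[
R=u+2(c-\bar c),\qquad S=u-2(c-\bar c),\qquad \lambda=u+c,\qquad \mu=u-c,
\]
and let $D_\lambda=\partial_t+\lambda\partial_x$ and $D_\mu=\partial_t+\mu\partial_x$. The weighted slopes are
\[
p=hR_x=hu_x+ch_x,\qquad q=hS_x=hu_x-ch_x,
\]
so that
\begin{equation}\label{slopes}
p+q=2hu_x,\qquad p-q=2ch_x .
\end{equation}
From these definitions and the first two equations of \eqref{SGN},
\begin{equation}\label{diag}
D_\lambda R=D_\mu S=F,\qquad D_\lambda h=-q,\qquad h\lambda_x=\tfrac14(3p+q).
\end{equation}
Differentiating $D_\lambda R=F$ in $x$ and using \eqref{Fx}, we find
\begin{align*}
hD_\lambda p&=p\,D_\lambda h-h\lambda_x\,p+h^2F_x\\
&=-pq-\tfrac14(3p+q)p+\tfrac12(p+q)^2-\tfrac18(p-q)^2-hr
=\tfrac38(q^2-p^2)-hr .
\end{align*}
The reflection \eqref{refl} exchanges $(p,D_\lambda)$ and $(q,D_\mu)$. Therefore
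\begin{equation}\label{Ric}
\begin{aligned}
D_\lambda p&=\frac{3}{8h}(q^2-p^2)-r=\tfrac34u_x\,(q-p)-r,\\
D_\mu q&=\frac{3}{8h}(p^2-q^2)-r=\tfrac34u_x\,(p-q)-r.
\end{aligned}
\end{equation}

These identities hold in $C(I;L^2)$. They also hold classically along every characteristic, even for $s=2$. Indeed, the flows of $\lambda$ and $\mu$ are $C^1$ diffeomorphisms of $\R$, and $p,q$ are locally $H^1$ in $(t,x)$. The chain rule gives the integrated form of \eqref{Ric} on almost every characteristic. Since $h,p,q,r$ are continuous, it holds on all of them.

\section{Main results}\label{sec:mr}

The theorems concern the maximal solution given by the standard local theory, which we take as our starting point, as \cite{G1} does. See \cite[Theorem 1 and Remark 2]{G1} for the statement and \cite{GCJ,LPP} for the underlying iteration argument.

\begin{thm}[Local theory]\label{thm:ex}
Suppose that $(h_0-\bar h,u_0)\in H^s(\R)$ and $\inf h_0>0$. Then \eqref{SGN} has a unique solution with these data on a maximal interval $[0,\Tm)$, and $\int_\R\mathscr E\ud x$ is constant in time. If $\Tm<\infty$ and $\inf_{[0,\Tm)\times\R}h>0$, then $\|(h-\bar h,u)(t)\|_{H^s}$ is unbounded on $[0,\Tm)$.
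\end{thm}

No other result about \eqref{SGN} is assumed. Write $a_\pm=\max\{\pm a,0\}$ and set
\[
\omega(t)=\sup_{x\in\R}\ \min\big\{(u_x(t,x))_-,\ |h_x(t,x)|\big\}.
\]
This is a continuous function on $[0,\Tm)$.

\begin{thm}\label{thm:buc}
Suppose that $\Tm<\infty$. Then both of the following statements hold, the limits being taken as $t\to\Tm$:
\begin{gather}
\liminf\,\inf_xh=0\quad\text{or}\quad
\Big(\liminf\,\inf_xu_x=-\infty\ \text{ and }\ \limsup\|h_x\|_{L^\infty}=\infty\Big),\label{buc1}\\
\limsup\|u_x\|_{L^\infty}=\infty\quad\text{and}\quad
\Big(\liminf\,\inf_xh=0\ \text{ or }\ \limsup\|h_x\|_{L^\infty}=\infty\Big).\label{buc2}
\end{gather}
Moreover, if $\inf_{[0,\Tm)\times\R}h>0$, then
\begin{equation}\label{buc3}
\int_0^{\Tm}\omega(t)\ud t=\infty .
\end{equation}
In that case $u_x\to-\infty$ and $|h_x|\to\infty$ along a single sequence $(t_n,x_n)$ with $t_n\to\Tm$.
\end{thm}

Statements \eqref{buc1} and \eqref{buc2} are the two equivalent criteria of \cite[Theorem 2]{G1}, and \eqref{buc3} is a refinement. The next result is \cite[Theorem 3]{G1}.

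\begin{thm}\label{thm:bu}
Let $T>0$ and $0<K<K_*$, where $K_*=\frac{g\sqrt\beta}{3\sqrt2}\bar h^3$. Each of the following two behaviours occurs for some data $(h_0-\bar h,u_0)\in C_c^\infty(\R)$ with $\inf h_0>0$, $\int_\R\mathscr E_0\ud x\leqslant K$ and $\Tm\leqslant T$:
\begin{itemize}
\item[(a)] $\inf u_x=-\infty$, \ $\sup h_x=+\infty$ \ and \ $\inf h_x>-\infty$;
\item[(b)] $\inf u_x=-\infty$, \ $\inf h_x=-\infty$ \ and \ $\sup h_x<+\infty$.
\end{itemize}
Here the infima and suprema are over $[0,\Tm)\times\R$.
\end{thm}

\section{Preliminaries}\label{sec:pre}

We need two classical inequalities, both used only in Lemma \ref{lem:cont}. The first is the composition estimate \cite[Lemma A.9]{Tao}. Let $\sigma\geqslant0$, and let $\Phi$ be smooth near a compact set $\mathcal K\subset\R^n$, with $0\in\mathcal K$ and $\Phi(0)=0$. Then every $f\in H^\sigma(\R;\R^n)$ with values in $\mathcal K$ satisfies
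\begin{equation}\label{comp}
\|\Phi(f)\|_{H^\sigma}\leqslant C(\Phi,\mathcal K,\sigma)\,\|f\|_{H^\sigma}.
\end{equation}
The second is the commutator estimate of Kato and Ponce \cite{KP}. With $\Lambda=(1-\partial_x^2)^{1/2}$, $a\in H^s$ and $b\in H^{s-1}$,
\begin{equation}\label{comm}
\|[\Lambda^s,a]b\|_{L^2}\leqslant C(s)\big(\|a_x\|_{L^\infty}\|b\|_{H^{s-1}}+\|a\|_{H^s}\|b\|_{L^\infty}\big).
\end{equation}

All the lemmas below concern a maximal solution such that, for some $m,K>0$,
\begin{equation}\label{H}
h\geqslant m\ \text{ on }[0,\Tm)\times\R,\qquad \int_\R\mathscr E\ud x\leqslant K. \tag{H}
\end{equation}
Unless stated otherwise, $C,C_1,C_2$ denote positive constants depending only on $g,\beta,\bar h,m,K$. By the definition of $\mathscr E$ and the embedding $H^1\subset L^\infty$, assumption \eqref{H} gives
\begin{equation}\label{H1}
\|(h-\bar h,u)\|_{H^1}+\|(h,u)\|_{L^\infty}+\|(p,q)\|_{L^2}\leqslant C.
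\end{equation}

\begin{lem}\label{lem:pressure}
Under \eqref{H}, we have $\|\Pi\|_{H^1}+\|F\|_{L^2}+\|r\|_{L^2}+\|r\|_{L^\infty}\leqslant C$ on $[0,\Tm)$.
\end{lem}

\begin{proof}
By \eqref{first}, the identity $\int_\R(\Pi F)_x\ud x=0$ reads
\[
\int_\R\Big(\frac{\Pi_x^2}{h}+\frac{3\,\Pi^2}{\alpha h^3}\Big)\ud x=\int_\R\frac{3\,G\,\Pi}{\alpha h^3}\ud x .
\]
By \eqref{H1}, the first two terms of $G$ are bounded in $L^1$ and the third is bounded in $L^2$. Hence
\[
\|\Pi\|_{H^1}^2\leqslant C\big(\|\Pi\|_{L^\infty}+\|\Pi\|_{L^2}\big)\leqslant C\|\Pi\|_{H^1}.
\]
The other bounds follow from $F=-\Pi_x/h$ and the definition of $r$.
\end{proof}

\section{Blow-up criteria}\label{sec:buc}

Let $N(t)=\max\{\|p(t)\|_{L^\infty},\|q(t)\|_{L^\infty}\}$. Under \eqref{H}, the relations \eqref{slopes} give $|u_x|+|h_x|\leqslant CN$. The main step is the following maximum principle.

\begin{lem}\label{lem:max}
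Under \eqref{H}, for $0\leqslant t<\Tm$,
\[
N(t)\leqslant\big(N(0)+Ct\big)\exp\Big(C\int_0^t\omega(\tau)\ud\tau\Big).
\]
\end{lem}

\begin{proof}
Put $\theta=\frac34u_x$. Fix $T'<\Tm$ and a number $L$ with $L\geqslant\theta_+$ on $[0,T']\times\R$. By \eqref{Ric},
\[
D_\lambda p+Lp=\big[(L-\theta_+)\,p+\theta_+\,q\big]+\theta_-(p-q)-r .
\]
The two coefficients in the bracket are non-negative and add up to $L$, so the bracket has modulus at most $LN$. The next term has modulus $\frac32c\,(u_x)_-|h_x|$. The smaller of $(u_x)_-$ and $|h_x|$ is at most $\omega$, and the larger is at most $CN$. Together with Lemma \ref{lem:pressure}, this gives
\[
|D_\lambda(e^{Lt}p)|\leqslant(L+C\omega)\,e^{Lt}N+Ce^{Lt}.
\]
The same bound holds for $D_\mu(e^{Lt}q)$. Integrating along the characteristics and taking suprema, we get
\[
e^{Lt}N(t)\leqslant N(0)+\int_0^t\big[(L+C\omega(\tau))\,e^{L\tau}N(\tau)+Ce^{L\tau}\big]\ud\tau,\qquad t\leqslant T'.
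\]
Gronwall's lemma yields $e^{Lt}N(t)\leqslant(N(0)+Ct)\exp\big(Lt+C\int_0^t\omega\big)$. The number $L$ cancels, and $T'$ is arbitrary.
\end{proof}

It remains to see that a bound on the slopes controls the $H^s$ norm. This is the usual commutator argument, with \eqref{first} supplying the estimate of $F$.

\begin{lem}\label{lem:cont}
Assume \eqref{H} and $\Tm<\infty$. Then $N$ is unbounded on $[0,\Tm)$.
\end{lem}

\begin{proof}
Suppose that $N$ is bounded, and let $C$ depend also on $s$ and $\sup N$. By \eqref{comp}, the quantity $Z=\|(R,S)\|_{H^s}$ is comparable to $\|(h-\bar h,u)\|_{H^s}$.

Now $G$ is bounded in $L^2$. By \eqref{first} and Lemma \ref{lem:pressure}, the pair $V=(\Pi,F)$ is bounded in $H^1$, hence in $L^\infty$. System \eqref{first} has the form $V_x=\Phi(h-\bar h,h_x,u_x,V)$, where $\Phi$ is smooth for $h>0$ and $\Phi(0)=0$. All the arguments are bounded and $h\geqslant m$, so \eqref{comp} and interpolation give
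\[
\|V\|_{H^s}\leqslant\|V\|_{H^{s-1}}+\|V_x\|_{H^{s-1}}\leqslant CZ+C\|V\|_{H^{s-1}}
\leqslant CZ+\tfrac12\|V\|_{H^s}+C\|V\|_{L^2}.
\]
Since $V\in H^s$, it follows that $\|F\|_{H^s}\leqslant C(1+Z)$.

By \eqref{diag}, the function $z=\Lambda^sR$ solves
\[
D_\lambda z=f,\qquad f=\Lambda^sF-[\Lambda^s,\lambda-\bar c]R_x .
\]
As $\lambda-\bar c=\frac14(3R+S)$, estimate \eqref{comm} gives $\|f\|_{L^2}\leqslant C(1+Z)$. The $L^2$ identity for a transport equation with Lipschitz speed, valid for $L^2$ solutions by Friedrichs' mollifier lemma, then gives
\[
\frac{\mathrm d}{\mathrm dt}\|z\|_{L^2}^2=\int_\R(\lambda_xz^2+2fz)\ud x\leqslant C(1+Z^2).
\]
The same holds for $\Lambda^sS$. By Gronwall's lemma $Z$ is bounded on $[0,\Tm)$, which contradicts Theorem \ref{thm:ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:buc}]
Suppose first that $\inf_{[0,\Tm)\times\R}h>0$. Then \eqref{H} holds, and Lemmas \ref{lem:max} and \ref{lem:cont} give \eqref{buc3}. Thus $\limsup_{t\to\Tm}\omega(t)=\infty$. This provides the sequence $(t_n,x_n)$, and with it \eqref{buc1} and \eqref{buc2}.

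Otherwise $\liminf_{t\to\Tm}\inf_xh=0$, so \eqref{buc1} holds. Integrating $h_t+uh_x=-hu_x$ along the flow of $u$ gives
\[
h(t,x)\geqslant(\inf h_0)\exp\Big(-\int_0^t\|u_x(\tau)\|_{L^\infty}\ud\tau\Big).
\]
Hence $\limsup_{t\to\Tm}\|u_x\|_{L^\infty}=\infty$, and \eqref{buc2} holds too.
\end{proof}

\section{Blow-up results}\label{sec:bu}

We follow the plan of \cite{GHZ,LPP,G1}: start from a steep simple wave of small energy, and keep $q$ bounded until $p$ blows up. The first ingredient is the depth bound of \cite{LPP,G1}, whose proof we recall.

\begin{pro}\label{pro:ene}
A solution with energy at most $K<K_*$ satisfies $|h-\bar h|\leqslant\bar h\sqrt{K/K_*}$. In particular $h\leqslant2\bar h$, and \eqref{H} holds with $m=\bar h\,(1-\sqrt{K/K_*})$.
\end{pro}

\begin{proof}
Let $\psi=\frac16(h-\bar h)^2(2h+\bar h)$, so that $\psi_x=(h-\bar h)hh_x$. By Young's inequality, $\mathscr E\geqslant g\sqrt{\beta/2}\,|\psi_x|$. Since $\psi$ vanishes at $\pm\infty$ and $h>0$, at every point we have
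\[
K\geqslant2g\sqrt{\beta/2}\;\psi\geqslant K_*\,(h-\bar h)^2/\bar h^2. \qedhere
\]
\end{proof}

The second ingredient is the flux estimate of \cite{GHZ,LPP,G1}. We need it for one family of characteristics only. We obtain it from a primitive of the energy density, a device also used in \cite{BCZ}.

\begin{lem}\label{lem:flux}
Under \eqref{H}, we have $q(t,x)\leqslant\sup q(0,\cdot)+C(1+t)$ on $[0,\Tm)\times\R$.
\end{lem}

\begin{proof}
By \eqref{diag} and \eqref{Ric}, the following identity holds in $C([0,\Tm);L^1)$:
\[
(hp^2)_t+(\lambda hp^2)_x=\tfrac34(p-q)p^2+2hp\,D_\lambda p=\tfrac34pq(q-p)-2hrp .
\]
By reflection, $(hq^2)_t+(\mu hq^2)_x=\frac34pq(p-q)-2hrq$. The cubic terms cancel in the sum. Therefore $M(t,x)=\int_{-\infty}^xh(p^2+q^2)\ud y$ is of class $C^1$, and
\[
D_\mu M=-2chp^2-2\int_{-\infty}^xhr(p+q)\ud y\leqslant-2chp^2+C
\]
by \eqref{H1} and Lemma \ref{lem:pressure}. Also $0\leqslant M\leqslant C$, and $D_\mu q\leqslant\frac{3}{8h}p^2+C$. Choose $A=A(\kappa,m)>0$ so that $2Ach\geqslant\frac3{8h}$ whenever $h\geqslant m$. Then $D_\mu(q+AM)\leqslant C$, and the claim follows by integration along the characteristics.
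\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bu}]
The reflection \eqref{refl} exchanges (a) and (b), so we only prove (b).

\emph{Step 1: a bound for $q$.} Consider any solution with energy at most $K$ and $q(0,\cdot)=0$. By Proposition \ref{pro:ene}, the constants in this step do not depend on the solution. By \eqref{Ric} and Lemma \ref{lem:pressure}, we have $D_\mu q\geqslant-C_1(1+q^2)$, so $\arctan q\geqslant-C_1t$. Set $t_*=\min\{T,\pi/(4C_1)\}$ and $a=3/(32\bar h)$. Using Lemma \ref{lem:flux}, and then \eqref{Ric} with $h\leqslant2\bar h$, we obtain
\begin{equation}\label{final}
-1\leqslant q\leqslant C,\qquad D_\lambda p\leqslant-2ap^2+C_2\qquad\text{for }t<\min\{t_*,\Tm\}.
\end{equation}

\emph{Step 2: the data.} Take $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=0$ and $\varphi'(0)=-1$. For small $\varepsilon>0$, let
\[
u_0(x)=\varepsilon^2\varphi(x/\varepsilon^3),\qquad h_0=\kappa^{-1}\big(\bar c+\tfrac12u_0\big)^2 .
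\]
Then $h_0-\bar h\in C_c^\infty(\R)$, $\inf h_0>0$, and the energy is $O(\varepsilon)$. Initially $S=0$ and $R=2u_0$, so $q(0,\cdot)=0$ and $y_0:=p(0,0)=-2\bar h/\varepsilon$. Fix $\varepsilon$ so small that the energy is at most $K$, $ay_0^2>C_2$ and $a|y_0|t_*>1$.

\emph{Step 3: blow-up.} Let $y(t)$ be the value of $p$ on the $\lambda$-characteristic starting from $0$, for $t<\min\{t_*,\Tm\}$. By \eqref{final}, we have $y'\leqslant-ay^2<0$ whenever $y\leqslant y_0$. So the inequality $y\leqslant y_0$ persists, and
\[
0>\frac1{y(t)}\geqslant\frac1{y_0}+at .
\]
Since $1/(a|y_0|)<t_*$, this forces $\Tm\leqslant1/(a|y_0|)<t_*\leqslant T$.

Thus \eqref{final} holds on all of $[0,\Tm)\times\R$. It shows that $p$ is bounded above and $q$ is bounded below, so $\sup h_x<+\infty$ by \eqref{slopes}. Finally $h\geqslant m$, so Theorem \ref{thm:buc} gives $\inf u_x=-\infty$ and $\sup|h_x|=\infty$. Therefore $\inf h_x=-\infty$.
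\end{proof}

\end{document}
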